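\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathrm H}
\newcommand{\leg}[2]{\bigl(\frac{#1}{#2}\bigr)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}

\title{Obstructions and Integral Points for Fermat Near Misses}
\author{Claude}
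\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all integers $n$ for which $x^4+y^4-w^2=n$ has an integral Brauer--Manin obstruction. This was known when $n$ is the square of an odd squarefree integer. We then construct integer solutions in unobstructed cases. For $100\%$ of the primes $p$, and for every odd prime under Schinzel's Hypothesis, the equation with $n=p^2$ is soluble if and only if $p\not\equiv3\pmod 8$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

It is not known which integers are sums of three cubes, but Colliot-Th\'el\`ene and Wittenberg \cite{CTW} proved that the Brauer--Manin obstruction excludes none beyond those excluded by congruences. The situation is different for the quartic analogue
\begin{equation}\label{eq:main}
x^4+y^4-w^2=n,\qquad n\in\Z,
\end{equation}
whose solutions were studied by Alessandr\`i and Loughran \cite{AL} under the name of Fermat near misses. Alessandr\`i and He \cite[Theorem 1.1]{AH} treated $n=m^2$ with $m>1$ odd and squarefree. They showed that an obstruction occurs exactly when $m$ has no prime factor $\equiv5\pmod8$ and an odd number of prime factors $\equiv3\pmod8$.

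Our main theorem removes all restrictions on $n$.

\begin{theorem}\label{thm:BM}
Let $n\in\Z$. Equation \eqref{eq:main} is everywhere locally soluble if and only if $n\not\equiv3,4,5,6,10,11\pmod{16}$. It has an integral Brauer--Manin obstruction to the Hasse principle if and only if $n=m^2$, where $m>0$ and either
\begin{enumerate}
\item[(i)] $m\equiv\pm3\pmod8$ and $v_q(m)$ is even for every prime $q\equiv5\pmod 8$; or
\item[(ii)] $m=8k^2$ with $k$ odd.
\end{enumerate}
\end{theorem}

For squarefree $m$, condition (i) is the criterion of \cite{AH}. Condition (ii) gives a new family of failures of the Hasse principle, starting at $n=64$.

If $n$ equals $k^4$, $-k^2$ or $\pm2k^2$, then \eqref{eq:main} has the solution $(k,0,0)$, $(0,0,k)$ or $(k,1,k^2\mp1)$. In all other cases we compute the Brauer groups of the surface $U_n$ defined by \eqref{eq:main} and of its compactification $X_n\subset\mathbb P(1,1,1,2)$. The result extends \cite[Theorem 1.2]{AH}, and its proof needs no machine computation. The Brauer groups of projective diagonal del Pezzo surfaces of degree $2$, such as $X_n$, were studied by Kresch and Tschinkel \cite{KT}.

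\begin{theorem}\label{thm:Br}
If $n$ is not of the form $k^4$, $-k^2$ or $\pm2k^2$, then $\Br U_n=\Br X_n$ and $\Br X_n/\Br\Q\simeq(\Z/2\Z)^2$.
\end{theorem}

One would like to know that a solution exists whenever there is no obstruction. We prove two results of this kind.

\begin{theorem}\label{thm:density}\leavevmode
\begin{enumerate}
\item[(a)] For $100\%$ of the primes $p$, the equation $x^4+y^4-w^2=p^2$ has an integer solution if and only if $p\not\equiv3\pmod8$.
\item[(b)] Let $K>0$. The equation $x^4+y^4-w^2=m^2$ has an integer solution for all but $O_K(T/(\log T)^K)$ of the sums of two squares $m\le T$ with $m\equiv5\pmod8$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:H}
Assume Schinzel's Hypothesis, and let $m>0$. Then $x^4+y^4-w^2=m^2$ has an integer solution if
\begin{enumerate}
\item[(a)] $m\equiv\pm1\pmod8$ or $m\equiv0,\pm4\pmod{16}$; or
\item[(b)] $m\equiv5\pmod8$ and $m$ is a sum of two squares.
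\end{enumerate}
In particular, the equivalence in Theorem~\ref{thm:density}(a) then holds for every odd prime.
\end{theorem}

The classes in (a) are all the classes of $m$ modulo $16$ that contain no local or Brauer--Manin obstruction. We also show unconditionally that $m=177$ is soluble (Proposition~\ref{prop:177}). This case was left open in \cite[Remark 5.3]{AH} after a search up to $5\cdot10^7$.

We do not prove that the Brauer--Manin obstruction is always the only one. Our constructions do not apply to nonsquare $n$, and even under Schinzel's Hypothesis they do not settle the classes $m\equiv\pm3\pmod8$ and $m\equiv8\pmod{16}$.

To prove Theorem~\ref{thm:Br} we restrict Brauer classes to lines, as in \cite{CTW,AH}, and use a conic bundle defined over $\Q(\sqrt n)$. For the existence results we make a base change after which the fibres of this bundle are governed by equations $fu^2+gv^2=1$. Theorem~\ref{thm:H}(a) then follows from Swinnerton-Dyer's descent-fibration method, in the integral form due to Harpaz \cite{Har}. Theorem~\ref{thm:density}(b) replaces Schinzel's Hypothesis by an average version, an idea of Skorobogatov and Sofos \cite{SS}. The version we need rests on Leng's bounds for Gowers norms \cite{Len}. Primes $p\equiv\pm1\pmod 8$ are treated by a second moment over binary quadratic forms, in the spirit of \cite{GhS,GrS}.

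\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the geometry. Sections~\ref{sec:Br} and~\ref{sec:local} compute Brauer groups and local invariants, and Theorem~\ref{thm:BM} is deduced in Section~\ref{sec:BM}. Theorems~\ref{thm:H} and~\ref{thm:density} are proved in Sections~\ref{sec:points} and~\ref{sec:density}.

\begin{notation}
We call $n$ \emph{generic} if none of $\pm n,\pm2n$ is a square. By Kummer theory, $\Q(\zeta_8,\sqrt[4]{n})$ then has degree $16$. The integers in Theorem~\ref{thm:Br} are the generic ones and the $m^2$ with $m>0$ not a square. Local invariants of $2$-torsion classes and Hilbert symbols $(\cdot,\cdot)_v$ take values in $\{\pm1\}$. The number of primes dividing $d$ is $\omega(d)$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{The integral Brauer--Manin set}
Let $\cU_n$ be the scheme over $\Z$ defined by \eqref{eq:main}, and put $\cU_n(\A_\Z)=U_n(\R)\times\prod_p\cU_n(\Z_p)$. The set $\cU_n(\A_\Z)^{\Br}$ of points orthogonal to $\Br U_n$ contains $\cU_n(\Z)$. Following \cite{CTX}, there is an \emph{integral Brauer--Manin obstruction} if this set is empty while $\cU_n(\A_\Z)$ is not. Note that an integer solution for $n$ gives one for $nk^4$.

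\subsection{Geometry and conic bundle}
The surface $X_n$ is given by $x^4+y^4-nz^4=w^2$, and $U_n$ is the complement of the curve $D:z=0$. Over a field in which $n=m^2\neq0$, the function
\[
\tau=\frac ts=\frac{w-y^2}{x^2-mz^2}
\]
defines a conic bundle $X_n\to\mathbb P^1$; see \cite{AL} and \cite[\S2.2]{AH}. Its fibre over $[s:t]$ is
\begin{equation}\label{eq:fibre}
Ax^2+By^2=mCz^2,\qquad A=t^2-s^2,\quad B=2st,\quad C=s^2+t^2.
\end{equation}
Let $R$ be $\Z$ or $\Z_p$, and let $m\in R$. If $C\ne0$ and $x,y\in R$ satisfy \eqref{eq:fibre} with $z=1$, then $w=(Bx^2-Ay^2)/C$ satisfies $w^2=x^4+y^4-m^2$. Hence $w\in R$, and we get a point of $\cU_{m^2}(R)$ on this fibre. Taking $(x,y)=m_1k(u,v)$ gives the following.

\begin{lemma}\label{lem:lift}
Let $s,t,m_1,m_2,k$ be integers with $C=m_1k^2\ne0$. If $Au^2+Bv^2=m_2$ has an integer solution, then so does \eqref{eq:main} for $n=(m_1m_2)^2$.
\end{lemma}

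The restriction of $\tau$ to $D$ is independent of $m$ and defined over $\Q$. The functions $\xi=-2\tau$ and $\eta=4\tau y/x$ identify $D$ with $\eta^2=\xi^3-4\xi$. The origin is $P_\infty=[0:1:0:-1]$ and the point $(0,0)$ is $P_0=[0:1:0:1]$. For a field $F\supseteq\Q$ we have the usual injection
\[
\kappa=(\xi,\xi+2):D(F)/2D(F)\longrightarrow(F^\times/F^{\times2})^2.
\]
It sends $(0,0)$, $(-2,0)$, $(2,0)$ to $(-1,2)$, $(-2,2)$, $(2,1)$. For $F=\Q_p$ with $p$ odd, $D$ has good reduction and the image of $\kappa$ consists of all pairs of unit classes. Thus
\begin{equation}\label{eq:kummer}
(\tau,1-\tau)\text{ takes every value in }(\Z_p^\times/\Z_p^{\times2})^2\text{ on }D(\Q_p).
\end{equation}

\section{Brauer groups}\label{sec:Br}

Here $n$ is as in Theorem~\ref{thm:Br}, and we write $X=X_n$, $U=U_n$.

\begin{proposition}\label{prop:purity}
We have $\Br U=\Br X$.
\end{proposition}
\begin{proof}
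By purity \cite[Theorem 3.7.1]{CTS}, we must show that the residue $\chi\in\HH^1(D,\Q/\Z)$ of any class in $\Br U$ vanishes.

Let $N$ be the order of $\chi$ over $\overline\Q$. A Galois invariant class of order $N$ gives an equivariant surjection $D[N]\to\Z/N\Z$, whose kernel is $\mu_N$ by the Weil pairing. So the isogenous curve $D/\mu_N$ has a rational point of order $N$. Since $\#D(\F_3)=4$ and $\#D(\F_7)=8$, $N$ is a power of $2$. If $4\mid N$, then $D(\Q(i))$ has a point of order $4$. The values of $\kappa$ exclude this, as $2$ is not a square in $\Q(i)$. Hence $N\le2$, and
\[
\chi=\chi_0+[g],\qquad \chi_0\in\HH^1(\Q,\Q/\Z),\quad g\in\{1,\ \xi,\ \xi+2,\ \xi(\xi+2)\},
\]
where brackets denote Kummer classes. We have $\chi(P_\infty)=\chi_0$, and $\chi(P_0)-\chi_0$ is $[1]$, $[-1]$, $[2]$, $[-2]$ in the four cases.

Suppose that a line on $X$, defined over a field $F$, meets $D$ at $P$. The intersection is transversal and $\Br\A^1_F=\Br F$, so $\chi(P)$ vanishes over $F$. Apply this to the lines $x=\nu z$, $w=\pm y^2$ with $\nu^4=n$. We find that the characters $\chi(P_0)$ and $\chi(P_\infty)$ vanish over $\Q(\nu)\cap\Q(i\nu)=\Q(\sqrt n)$. In this field $-1$ and $\pm2$ are not squares. Hence $g=1$ and $\chi\in\{0,[n]\}$, which settles the case of square $n$.

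For generic $n$ we also use the line
\[
x+y=\zeta_8\nu z,\qquad w=\sqrt2\,(x^2+xy+y^2),
\]
defined over $F=\Q(\sqrt2,\zeta_8\nu)$. This field has degree at most $8$ and contains $\sqrt{-n}$. If it contained $\sqrt n$, it would contain $\Q(\zeta_8,\nu)$, of degree $16$. So $\chi\ne[n]$.
\end{proof}

\begin{lemma}\label{lem:conic}
Let $F$ be a number field and $n=m^2$ with $m\in F$. Assume that $-1,\pm2,m$ are not squares in $F$. Then
\[
\alpha=(1-\tau,m),\qquad\beta=(1+\tau^2,2)
\]
lie in $\Br X_F$, and $\alpha$ is not constant. If $-m$ is not a square either, then $\Pic X_F$ has rank $2$ and $\alpha,\beta$ form a basis of $\Br X_F/\Br F\simeq(\Z/2\Z)^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:fibre}, the singular fibre over a closed point $P$ is split by $\sqrt{a_P}$, where $a_P=m$ for $\tau=1,\infty$, $a_P=-m$ for $\tau=0,-1$, and $a_P=2$ for $\tau^2+1=0$. For the last one note that $2i$ is a square in $F(i)$, while $2$ is not. By \cite[Proposition 11.3.4 and Corollary 11.3.5]{CTS}, $\Br X_F/\Br F$ is the group of vectors $(\epsilon_P)$ over $\F_2$, indexed by the non-split fibres, such that $\prod N_{F(P)/F}(a_P)^{\epsilon_P}$ is a square, modulo $(1,\dots,1)$. A vector corresponds to a class of $\Br F(\tau)$ with residues $a_P^{\epsilon_P}$. The vector of $\alpha$ is supported on $\{1,\infty\}$, and that of $\beta$ on $\tau^2+1=0$. This gives the claims on $\alpha$ and $\beta$. If no singular fibre is split, the Picard rank is $2$.
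\end{proof}

In the notation of \cite{AH}, $\alpha=\alpha_1$, and $\beta$ differs from $\alpha_1+\alpha_2$ by a constant.

\begin{proof}[Proof of Theorem~\ref{thm:Br}]
For square $n$, combine Proposition~\ref{prop:purity} and Lemma~\ref{lem:conic}. Let $n$ be generic, $m=\sqrt n$, $F=\Q(m)$ and $\Gal(F/\Q)=\langle\sigma\rangle$. All the hypotheses of Lemma~\ref{lem:conic} hold, since $\pm m$ has norm $-n$. Over a number field, the Brauer group of $X$ modulo constants is $\HH^1(\cdot,\Pic\overline X)$. So inflation and restriction give an exact sequence
\[
0\to\HH^1(\langle\sigma\rangle,\Pic X_F)\to\Br X/\Br\Q\to(\Br X_F/\Br F)^\sigma.
\]
The lattice $\Pic X_F$ has rank $2$ and $\sigma$ fixes the canonical class, so the first group has order at most $2$. The class $\sigma\alpha$ has the form $(*,-m)$ and vanishes over $F(\sqrt{-m})$. Adjoining $\zeta_8$ to this field gives an extension of degree $4$, so $\alpha$ is not constant over it, by Lemma~\ref{lem:conic}. Hence $\sigma\alpha\ne\alpha$ modulo constants, and the last group also has order at most $2$.

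It remains to give two independent classes. Put
\[
\gamma_1=\bigl((w-y^2)/x^2,\,n\bigr),\qquad\gamma_2=\cores_{F/\Q}\alpha.
\]
The class $\gamma_1$ is unramified because $n=(x/z)^4$ on the curve $w=y^2$. The restrictions to $D$ are $(\tau,n)$ and $(1-\tau,-n)$. As $n$ is generic, there is an odd prime $p$ with $v_p(n)$ odd. By \eqref{eq:kummer},
\begin{equation}\label{eq:four}
(\inv_p\gamma_1,\inv_p\gamma_2)\text{ takes all four values on }D(\Q_p).
\end{equation}
In particular $\gamma_1$ and $\gamma_2$ are independent modulo constants.
\end{proof}

\section{Local invariants}\label{sec:local}

We first move points from the boundary to the integral locus.

\begin{lemma}\label{lem:boundary}
Let $p$ be an odd prime dividing $n\neq0$, and let $P\in D(\Q_p)$. There is $P'\in\cU_n(\Z_p)$ at which every class in $(\Br X_n)[2]$ has the same invariant as at $P$.
\end{lemma}
\begin{proof}
By symmetry assume that $P=[1:y_0:0:w_0]$ with $y_0,w_0\in\Z_p$. Take $P'=(\sqrt[4]{1+n},y_0,w_0)$, with the root $\equiv1\pmod p$. Both are $\Z_p$-points of the smooth affine chart $\mathcal V:1+y^4-nz^4=w^2$. The invariant of a class at such a point is the value of its residue in $\HH^1(\mathcal V_{\F_p},\Z/2\Z)$ at the reduction. The two reductions lie on the affine line $y=y_0$, $w=w_0$ in $\mathcal V_{\F_p}$. As $p$ is odd, the residue is constant on this line.
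\end{proof}

For the rest of the section $n=m^2$, where $m>0$ is not a square. Invariants are locally constant, so it suffices to compute them on smooth fibres. We scale $s,t$ to be coprime in $\Z_p$. Then
\[
\inv_p\alpha=(s(s-t),m)_p,\qquad\inv_p\beta=(C,2)_p.
\]
Both classes are trivial on real points, since $m$ and $2$ are positive.

\subsection{The two-adic place}

\begin{lemma}\label{lem:two}\leavevmode
\begin{enumerate}
\item If $m\equiv\pm3\pmod8$, then $\inv_2\beta=-1$ on $\cU_n(\Z_2)$.
\item If $m\equiv\pm1\pmod8$ or $4\mid m$, then $\inv_2\beta=1$ at some point of $\cU_n(\Z_2)$.
\item If $m=8k^2$ with $k$ odd, no point of $\cU_n(\Z_2)$ has $\inv_2\alpha=\inv_2\beta=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $c=A/C$ and $d=B/C$. These lie in $\Z_2$ and parametrize the circle $c^2+d^2=1$, with $\tau=(1+c)/d$. The fibre is $cx^2+dy^2=m$. If $st$ is even, then $c$ is a unit, and $(C,2)_2=1$ exactly when $4\mid st$. If $st$ is odd, then $d$ is a unit, and $(C,2)_2=1$ exactly when $16\mid t^2-s^2$. So $\inv_2\beta=1$ if and only if one of $c,d$ is divisible by $8$. The other is then $\equiv\pm1\pmod{32}$, so $m$ or $-m$ is a square modulo $8$. This proves (1).

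If $m\equiv\pm1\pmod8$, take $d=8$, choose $c=\pm\sqrt{-63}\equiv m\pmod8$, and put $x=\sqrt{m/c}$, $y=0$. If $4\mid m$, take $x\in\{0,2\}$ such that $d=m-x^2$ is divisible by $8$, and $c=\sqrt{1-d^2}\equiv1\pmod4$. Then $(m-cx^2)/d=1+dx^2/(1+c)$ is the square of some $y\in\Z_2$. This proves (2).

For (3), suppose that $\inv_2\beta=1$. Write $\{c,d\}=\{c_0,8u\}$. Up to the order of $x$ and $y$ we have $c_0x^2+8uy^2=8k^2$. Thus $4\mid x$ and $u,y$ are odd. It follows that $c_0\equiv\pm33\pmod{64}$. If $c_0\equiv33$, then $u\equiv1-2(x/4)^2\equiv\pm1\pmod8$. The unit part of $1-\tau=(d-c-1)/d$ is as follows.
\[
\begin{array}{c|cccc}
(c,d)\bmod 64&(-33,8u)&(8u,-33)&(33,8u)&(8u,33)\\\hline
\text{unit part}\bmod 8&5&5&3u&4-u
\end{array}
\]
It is always $\equiv\pm3\pmod8$, so $\inv_2\alpha=(1-\tau,2)_2=-1$.
\end{proof}

\subsection{Odd primes}

\begin{lemma}\label{lem:odd}
For an odd prime $q$, let $E_q$ be the image of $\cU_n(\Z_q)$ under $(\inv_q\alpha,\inv_q\beta)$.
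\begin{enumerate}
\item If $v_q(m)$ is even, then $E_q\subseteq\{(1,1)\}$.
\item If $v_q(m)$ is odd and $q\not\equiv5\pmod8$, then $E_q=\{(1,1),(-1,1)\}$.
\item If $v_q(m)$ is odd and $q\equiv5\pmod8$, then $E_q=\{\pm1\}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\inv_q\beta=-1$ at a point of $X_n(\Q_q)$. Then $v_q(C)$ is odd and $\leg2q=-1$, so $q\equiv5\pmod8$. Moreover $A,B$ are units and $-B/A$ reduces to a square root of $-1$, which is a nonresidue. So $Ax^2+By^2$ is anisotropic, and its nonzero values have even valuation. By \eqref{eq:fibre}, the point is not on $D$ and $v_q(m)$ is odd.

Let $v_q(m)$ be even. If $\inv_q\alpha=-1$, then $m$ is not a square in $\Q_q$ and one of $v_q(s)$, $v_q(s-t)$ is odd. In either case one of $A,B$ has odd valuation and the other is a unit congruent to $C$. Then \eqref{eq:fibre} has no $\Q_q$-point. This proves (1).

Let $v_q(m)$ be odd. On $D(\Q_q)$ the class $\beta$ is trivial, and $\alpha$ takes both values by \eqref{eq:kummer}. Lemma~\ref{lem:boundary} gives $(\pm1,1)\in E_q$, and (2) follows. If $q\equiv5\pmod8$, take $s=1$ and $t\equiv\pm\sqrt{-1}\pmod q$ with $v_q(C)=1$. The unimodular form $Ax^2+By^2$ represents $mC$ over $\Z_q$, since $v_q(mC)$ is even. The resulting point has invariants $\bigl(\leg{1-t}q,-1\bigr)$. Both signs occur in the first coordinate, because $(1-\sqrt{-1})(1+\sqrt{-1})=2$ is a nonresidue.
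\end{proof}

\section{The integral Brauer--Manin obstruction}\label{sec:BM}

\begin{lemma}\label{lem:local}
We have $\cU_n(\A_\Z)\neq\emptyset$ if and only if $n\not\equiv3,4,5,6,10,11\pmod{16}$.
\end{lemma}
\begin{proof}
There are always real points. For odd $p\mid n$ take $(0,1,\sqrt{1-n})$. For $p\nmid2n$, by Hensel's lemma it suffices to find a point over $\F_p$. For $p\ge7$ there is one with $y=0$, as $\bigl|\sum_x\leg{x^4-n}p\bigr|\le1+2\sqrt p<p$. For $p=3,5$, the three values of $x^4+y^4$ and the $(p+1)/2$ values of $w^2+n$ cannot be disjoint.

Modulo $16$ we have $x^4+y^4\in\{0,1,2\}$ and $w^2\in\{0,1,4,9\}$, which excludes the listed classes. If $n\equiv0,\pm1\pmod8$, we can make $x^4+y^4-n\equiv1\pmod8$, a square in $\Z_2$. If $n\equiv2,13,14\pmod{16}$, we can make $n+w^2-y^4\equiv1\pmod{16}$, a fourth power. If $n\equiv12\pmod{16}$, one of $-n$ and $16-n$ is a square.
\end{proof}

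\begin{proof}[Proof of Theorem~\ref{thm:BM}]
In cases (i) and (ii) there are adelic points, by Lemma~\ref{lem:local}. In case (i), Lemmas~\ref{lem:two} and~\ref{lem:odd} give $\prod_v\inv_v\beta=-1$ at all of them. In case (ii), the pair of invariants is $(1,1)$ at every place other than $2$, and never at $2$. So both cases are obstructed.

Conversely, suppose that $\cU_n(\A_\Z)\ne\emptyset$ and that neither case holds. We may assume that Theorem~\ref{thm:Br} applies, as otherwise there is an integer solution. If $n$ is generic, then \eqref{eq:four} and Lemma~\ref{lem:boundary} let us make any adelic point orthogonal to $\gamma_1$ and $\gamma_2$ by changing it at one prime.

Let $n=m^2$, with $m>0$ not a square. Local solubility gives $m\not\equiv2\pmod4$. If $v_q(m)$ is even for all odd $q$, then $m=32k^2$ because (ii) fails. There is an integer solution, since
\begin{equation}\label{eq:32}
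100^4+125^4-18551^2=32^2.
\end{equation}
If $v_q(m)$ is odd for some $q\equiv5\pmod8$, we conclude by Lemma~\ref{lem:odd}(3). In the remaining case $m\not\equiv\pm3\pmod8$, because (i) fails. Lemmas~\ref{lem:two}(2) and~\ref{lem:odd} give an adelic point orthogonal to $\beta$. By Lemma~\ref{lem:odd}(2), a change at one odd prime makes it orthogonal to $\alpha$ as well.
\end{proof}

\section{Integral points on the fibres}\label{sec:points}

We use a classical argument going back to Legendre and Dirichlet. For a squarefree $\Delta>1$, let $J\subset\Q^\times/\Q^{\times2}$ be generated by $-1$ and the primes dividing $\Delta$. Put
\[
V=\{d\in J:(d,\Delta)_p=1\text{ for all }p\mid\Delta\}.
\]
This group contains $-\Delta$.

\begin{lemma}\label{lem:pell}
Let $f,g$ be integers such that $\Delta=-fg>1$ is squarefree and $\Delta\equiv1,2\pmod4$. If $V\subseteq\{1,f,g,fg\}$, then $fu^2+gv^2=1$ has an integer solution. If also $f\equiv1$ and $g\equiv2,3\pmod4$, then $v$ is even.
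\end{lemma}
\begin{proof}
Let $x_0^2-\Delta y_0^2=1$ be the least positive solution. Reducing modulo $4$ shows that $x_0$ is odd. Hence $(x_0+1)/2=du^2$ and $(x_0-1)/2=d'v^2$ with $dd'=\Delta$, and $du^2-d'v^2=1$. Minimality gives $d>1$. Also $d=(du)^2-\Delta v^2$ lies in $V$. So $\{d,-d'\}=\{f,g\}$. The last claim follows by reduction modulo $4$.
\end{proof}

\subsection{The value \texorpdfstring{$m=177$}{m=177}}

\begin{proposition}\label{prop:177}
The equation $x^4+y^4-w^2=177^2$ has an integer solution.
\end{proposition}
\begin{proof}
Take $t+is=(503+326i)^2$. Then $C$ is a square, $t=177\cdot829$, $s=4\cdot163\cdot503$, $s+t=479\cdot991$ and $s-t=7\cdot25889$. Put
\[
f=177A=-3\cdot7\cdot59\cdot479\cdot991\cdot25889,\qquad g=B/(4\cdot177)=2\cdot163\cdot503\cdot829.
\]
These are prime factorizations, and $f\equiv1\pmod 4$. Quadratic reciprocity gives the following table for $\Delta=-fg$.
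\[
\begin{array}{r|l}
q&\text{primes }p\mid\Delta\text{ with }(p,\Delta)_q=-1\\\hline
3&2,\ 59,\ 479,\ 503,\ 25889\\
7&3,\ 7,\ 59,\ 479,\ 503,\ 829,\ 25889\\
59&2,\ 59,\ 503,\ 991,\ 25889\\
163&2,\ 3,\ 7,\ 59,\ 163,\ 479,\ 991\\
479&59\\
503&163,\ 479,\ 829\\
829&2,\ 7,\ 503,\ 991\\
991&3,\ 7,\ 479,\ 503,\ 829\\
25889&3,\ 7,\ 59,\ 25889
\end{array}
\]
Let $\prod p^{e_p}$ be a positive element of $V$. Each row is a linear condition on the $e_p\in\F_2$. Row $479$ gives $e_{59}=0$. Then rows $7,991$ give $e_{25889}=0$, rows $59,829$ give $e_7=0$, and row $25889$ gives $e_3=0$. Rows $3,59,163,503$ now give $e_{991}=e_{479}$, $e_{163}=e_2$ and $e_{503}=e_{829}=e_2+e_{479}$. Finally row $991$ gives $e_{479}=0$. So the element is $1$ or $g$, and $V\subseteq\{1,f,g,fg\}$.

Lemma~\ref{lem:pell} gives $fu^2+gv^2=1$ with $v$ even. Then $A(177u)^2+B(v/2)^2=177$, and Lemma~\ref{lem:lift} applies.
\end{proof}

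\subsection{Sums of two squares}
Let $W=8\cdot9\cdot49\cdot5$ and $\Phi(t+is)=st(s^2-t^2)$. Call $\zeta=t+is\in\Z[i]$ \emph{admissible} if $5\nmid\Phi(\zeta)$ and
\[
(s,t)\equiv\begin{cases}(6,5)&\pmod8,\\ (3,1)\text{ or }(1,5)&\pmod9,\\ (-7,-1)\text{ or }(2,1)&\pmod{49}.\end{cases}
\]
For admissible $\zeta$, let $L_1(\zeta),\dots,L_4(\zeta)$ be the numbers $s,t,s+t,s-t$ with their factors $2,3,7$ removed. They are prime to $W$. On each admissible class modulo $W$ they are linear forms with denominators dividing $42$.

\begin{lemma}\label{lem:admissible}
If $\zeta$ is admissible and all four $L_j(\zeta)$ are positive primes, then $Au^2+Bv^2=1$ has an integer solution.
\end{lemma}
\begin{proof}
The four primes are distinct: otherwise one of them divides $s$ and $t$, so $t=s-t$, which is false modulo $8$. Put $f=t^2-s^2$ and $g=st/2$. Then $f\equiv1$ and $g\equiv3\pmod4$, and $\Delta=-fg$ is squarefree. It is the product of
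\[
(\ell_1,\ell_2,\ell_3,\ell_4)=(s/2,\ t,\ s+t,\ s-t).
\]
Here $\ell_1\equiv3\pmod4$, and $\ell_2,\ell_3,\ell_4\equiv5,3,1\pmod8$. The numbers $\ell_2,\ell_4$ are prime, and the primes dividing $\ell_3$ are $\equiv1,3\pmod8$. For $p$ dividing $\ell_1,\dots,\ell_4$, the symbol $(f,\Delta)_p=(f,g)_p$ equals $1,\leg{-1}p,\leg{-2}p,\leg2p$ respectively. Hence $f,g\in V$.

The group $J$ is generated by $f$, $g$, $-1$, $h=t(t-s)$, $e=s-t$, $-3$, and also $-7$ if $7\mid s$. Define $\psi:J\to\F_2^4$ by $(-1)^{\psi_j(d)}=\prod_{p\mid\ell_j}(d,\Delta)_p$. The coordinates sum to $0$ by the product formula. If $d$ is prime to $\ell_j$, the product is the Jacobi symbol $\leg d{\ell_j}$. Multiplying by $f$ or $g$ where needed, we find
\[
\psi(-1)=(1,0,1,0),\qquad\psi(h)=(0,1,1,0),\qquad\psi(e)=(\epsilon,\epsilon,\epsilon,\epsilon),
\]
where $(-1)^\epsilon=\leg st$. Similarly $\psi(-3)=(1,0,0,1)$ if $3\mid s$ and $\psi(-3)=(1,1,1,1)$ otherwise. If $7\mid s$, then $\psi(-7)=(0,1,1,0)$.

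Put $d_3=-3h$ if $3\mid s$ and $d_3=-3$ otherwise. Put $d_7=-7h$ if $7\mid s$ and $d_7=1$ otherwise. Then $\psi(d_3)=(1,1,1,1)$ and $\psi(d_7)=0$. The vectors $\psi(-1),\psi(h),(1,1,1,1)$ are independent. So, modulo $f$ and $g$, an element of $V$ has the form $e^kd_3^ld_7^r$.

If $7\mid s$, then $e,h,-3$ are squares modulo $7$, while $(-7,\Delta)_7=\leg{\Delta/7}7=-1$. So we may take $r=0$. Both classes modulo $9$ give $(d_3,\Delta)_3=\leg{\Delta/3}3=1$ and $(e,\Delta)_3=-1$. Thus $k=0$, and then $l=0$ by applying $\psi$. Lemma~\ref{lem:pell} gives $fu^2+gv^2=1$ with $v$ even, which suffices since $A=f$ and $B=4g$.
\end{proof}

From now on $z$ denotes a Gaussian integer.

\begin{lemma}\label{lem:class}
Let $m\equiv5\pmod8$ be a squarefree sum of two squares. There are $\varpi,z\in\Z[i]$ such that $|\varpi|^2=m$ and $\varpi z^2$ is admissible.
\end{lemma}
\begin{proof}
Choose $\varpi$ of norm $m$ congruent to $5+6i$ or $7+6i$ modulo $8$. Take $z\equiv1$ or $2+i\pmod8$ accordingly. For $p=3,7$, a unit of $\Z_p[i]$ is a square exactly when its norm is a residue. Of the two permitted classes modulo $p^2$, one has residue norm and the other has nonresidue norm. So one of them is $\varpi z^2$. Finally $\varpi$ is prime to one of $2\pm i$. Take $z$ congruent to the other modulo $5$. Then $5\mid s^2+t^2$ and $5\nmid s$, so $5\nmid\Phi(\varpi z^2)$.
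\end{proof}

For such $\varpi$, the form $\Phi(\varpi z^2)$ in the coordinates of $z$ is a product of four quadratic forms, of discriminant $4m$ or $8m$. They are irreducible over $\Q$ and nonzero modulo every odd prime.

Recall Schinzel's Hypothesis: if finitely many irreducible polynomials in $\Z[a]$ have positive leading coefficients and their product has no fixed prime divisor, then they are simultaneously prime for infinitely many positive integers $a$.

\begin{proof}[Proof of Theorem~\ref{thm:H}(b)]
We may assume that $m$ is squarefree. Take $\varpi$ from Lemma~\ref{lem:class}, and $z_1$ such that $\varpi z_1^2$ has $s>t>0$. By the Chinese remainder theorem there is $z_0\notin\R z_1$ such that $\varpi z_0^2$ is admissible and no prime $p\ge11$ divides both $\Phi(\varpi z_0^2)$ and $\Phi(\varpi z_1^2)$. The four polynomials $L_j(\varpi(z_0+Wz_1a)^2)$ are irreducible, with positive leading coefficients. Their product has no root modulo $p\le7$ and at most $8$ roots modulo $p\ge11$. So they are all prime for some $a$. Since $C=m|z_0+Wz_1a|^4$, Lemmas~\ref{lem:admissible} and~\ref{lem:lift} finish the proof.
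\end{proof}

\subsection{Descent on the fibres}
We now prove Theorem~\ref{thm:H}(a), assuming Schinzel's Hypothesis throughout. Let $|\mu|$ be the squarefree part of $m$. Choose the sign so that $\mu\equiv1,3\pmod8$ if $\mu$ is odd, and $\mu<0$ if $\mu$ is even. Then $m$ is a square times $|\mu|$ with $\mu\equiv1\pmod8$, or times $4|\mu|$ with $\mu$ odd, or times $16|\mu|$ with $\mu$ even. Square $m$ is trivial, so by \eqref{eq:32} we may assume that $|\mu|>2$. Put
\[
\lambda=\begin{cases}-2&\text{if }\mu>0,\\ 2&\text{if }\mu<0,\ \mu\equiv1\pmod8,\\ 2r&\text{if }\mu<0,\ \mu\equiv3\pmod8,\\ 1&\text{if $\mu$ is even,}\end{cases}
\qquad b=\begin{cases}\lambda\mu&\text{if $\mu$ is odd,}\\4\mu&\text{if $\mu$ is even,}\end{cases}
\]
where $r\equiv3\pmod4$ is a prime with $\leg\mu r=1$. Consider the polynomials
\[
F_1=a,\quad F_2=a-b,\quad F_3=a+b,\quad F_4=a^2+2ab-b^2,\quad F_5=a^2-2ab-b^2
\]
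in the variable $a$, and put $f=\mu F_4F_5$, $g=\lambda F_1F_2F_3$, $\Delta=-fg$.

For $t+is=(a+bi)^2$, the number $C$ is a square, $\mu A=f$, and $B$ is $4\mu g$ or $16\mu g$ according as $\mu$ is odd or even. If $fu^2+gv^2=1$, the form $Ax^2+By^2$ therefore represents $4\mu$ or $16\mu$. If $\mu\equiv1\pmod8$ and $a$ is odd, then $v$ is even and the form represents $\mu$. By Lemma~\ref{lem:lift}, it suffices to solve $f(a)u^2+g(a)v^2=1$ for one odd $a$.

Let $\theta_i$ be a root of $F_i$ and $k_i=\Q(\theta_i)$, which is $\Q$ or $\Q(\sqrt2)$. The discriminants and resultants of the $F_i$ involve only primes dividing $b$. For $d=c\prod_{i\in I}F_i$ with $c\in\Q^\times$, taken modulo squares, define $d_i^\pm\in k_i^\times/k_i^{\times2}$ as follows. It is the value at $\theta_i$ of $d$ if $i\notin I$, and of $\pm\Delta d/F_i^2$ if $i\in I$. These maps are multiplicative. Substitution gives $f_i^-=g_i^-=\epsilon_i$, where
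\[
(\epsilon_1,\dots,\epsilon_5)=(\mu,-\mu,-\mu,-\mu,\mu).
\]
The next lemma is Swinnerton-Dyer's Condition (D) for this family.

\begin{lemma}\label{lem:D}
If $d_i^-\in\{1,\epsilon_i\}$ for all $i$, then $d\in\{1,f,g,fg\}$. If $d_i^+\in\{1,\epsilon_i\}$ for all $i$, then $d\in\{1,\Delta\}$.
\end{lemma}
\begin{proof}
Either hypothesis gives $d_i^-\in\{\pm1,\pm\mu\}$ for all $i$. This property is preserved when we multiply $d$ by $f$ and $g$ to remove $F_5$ and $F_2$. The values of $F_1,F_3,F_4$ at $\theta_5=b(1+\sqrt2)$ have norms $-1,2,-1$ modulo squares. As $d_5^-$ has square norm, the modified $d$ is $c$ or $cF_1F_4$. In the second case $d_1^-=bc$ and $d_2^-=2bc$, which is impossible since $|\mu|>2$. Hence the original $d$ is a constant $c$ times $1$, $f$, $g$ or $fg$.

Under the first hypothesis, $i=1,2$ give $c\in\{1,\mu\}\cap\{1,-\mu\}=\{1\}$. Under the second, multiply by $\Delta$ if necessary to get $d=c$ or $cf$. Again $i=1,2$ give $c=1$. Finally $f_5^+=-\mu$ is neither $1$ nor $\mu$ modulo squares of $\Q(\sqrt2)$.
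\end{proof}

A \emph{datum} is a finite set $S$ of primes containing those dividing $21b$, together with $a_q\in\Z_q$ such that $v_q(\Delta(a_q))=1$, for each $q\in S$. Put $c_i=\prod_{q\in S}q^{v_q(F_i(a_q))}$. An integer $a>3|b|$ \emph{realizes} the datum if $a\equiv a_q\pmod{q^3}$ for $q\in S$ and each $p_i=F_i(a)/c_i$ is prime. Schinzel's Hypothesis provides such an $a$, because $\prod F_i$ has at most $3$ roots modulo $5$ and at most $7$ roots modulo $p\ge11$.

Then $a$ is odd, and $\Delta(a)$ is positive, even and squarefree, with prime divisors $S\cup\{p_1,\dots,p_5\}$. Evaluation at $a$ identifies its group $J$ with the group $J_S$ generated by $-1$, $S$ and the $F_i$. So we regard $V$ as a subgroup of $J_S$. Call the datum \emph{good} if $f\in V$.

For $d\in J_S$, the symbol $(d(a),\Delta(a))_{p_i}$ is the residue symbol of $d_i^-$ at the prime $(p_i,a-\theta_i)$ of $k_i$. Now $d_i^-$ is an $S$-unit and $a-\theta_i$ is totally positive. So the product formula in $k_i$ gives
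\begin{equation}\label{eq:recip}
(d(a),\Delta(a))_{p_i}=\prod_{\mathfrak v\text{ above }S}(d_i^-,a-\theta_i)_{\mathfrak v}.
\end{equation}
The congruences on $a$ fix the factors on the right, and also the symbols $(d(a),\Delta(a))_q$ for $q\in S$. Thus $V$ depends only on the datum.

\begin{lemma}\label{lem:good}
There is a good datum.
\end{lemma}
\begin{proof}
Let $S$ consist of the primes dividing $21b$. Put $a_2=3$ if $\mu\equiv1\pmod8$ and $a_2=1$ otherwise. Put $a_q=\lambda$ for odd $q\mid\mu$, and $a_r=1$ if $r$ occurs. For $q\in\{3,7\}$ not dividing $b$, put $a_q=q$ if $\leg\mu q=1$, and $a_q=b+q$ otherwise. Then $(f,\Delta)_q=(f,g)_q=1$ for all odd $q\in S$, and $\leg{\epsilon_i}{c_i}=1$.

The symbol at $p_i$ is therefore the Jacobi symbol $\leg{\epsilon_i}{F_i(a)}$. For even $\mu$ it is $1$, since $F_i(a)\equiv1\pmod{4\mu}$. For odd $\mu$, the choice of $a_2$ makes one of $\epsilon_i$, $F_i(a)$ congruent to $1$ modulo $4$. So the symbol equals $\leg{F_i(a)}{|\mu|}=\leg{\lambda}{|\mu|}^{\deg F_i}$, which is $1$ by the choice of $\lambda$. The symbol at $2$ is then $1$ by the product formula.
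\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}(a)]
We first describe how to enlarge a good datum. Let $\mathfrak q$ be a prime of degree one of some $k_j$, above $q\notin S$, at which $\epsilon_j$ is a square. Add $q$ to $S$, with $a_q\equiv\theta_j\pmod{\mathfrak q}$ and $v_q(F_j(a_q))=1$. Mark the objects attached to the new datum with a dash. For $d\in J_S$, the new symbol at $q$ is $\leg{d_j^-}{\mathfrak q}$. By \eqref{eq:recip}, the symbol at $p_j'$ is the old one at $p_j$ times this sign, and all other symbols are unchanged. Hence
\begin{equation}\label{eq:cut}
V'\cap J_S=\bigl\{d\in V:\leg{d_j^-}{\mathfrak q}=1\bigr\}.
\end{equation}
In particular the new datum is good.

Choose a good datum with $\dim V$ minimal. By Lemma~\ref{lem:pell} it suffices to show that $V=\{1,f,g,fg\}$. Suppose that $V$ has another element $d$. By Lemma~\ref{lem:D} and Chebotarev's theorem, we can enlarge the datum so that $\leg{d_j^-}{\mathfrak q}=-1$. As $J_S$ has index $2$ in $J_{S'}$, minimality and \eqref{eq:cut} give $\dim V'=\dim V$ and $V'\not\subseteq J_S$. Replace the datum by the new one. Then $V$ has an element $d$ whose constant has odd valuation at a prime not dividing $b$. So $d_i^-\notin\{1,\epsilon_i\}$ for \emph{every} $i$.

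We have $\dim J=\omega(\Delta(a))+1$ and $\dim V\ge3$. Hence there is a nonempty proper set $\Sigma$ of primes dividing $\Delta(a)$ such that $\prod_{p\in\Sigma}(\cdot,\Delta(a))_p$ is trivial on $J$. Its complement has the same property, by the product formula. Factor the discriminant $4\Delta(a)$ into prime discriminants $p^*$, with $2^*=\pm8$. Let $e\in J_S$ correspond to $\prod_{p\in\Sigma}p^*$. Then $e\notin\{1,\Delta\}$, so Lemma~\ref{lem:D} gives $j$ with $e_j^+\notin\{1,\epsilon_j\}$. Passing to the complement does not change $e_j^+$, so we may assume that $p_j\notin\Sigma$.

By Chebotarev's theorem we can enlarge the datum by a prime $\mathfrak q$ of $k_j$ at which $\epsilon_j$ is a square and neither $d_j^-$ nor $e_j^+$ is. Let $\Sigma'$ be $\Sigma$ with each $p_i$ replaced by $p_i'$. The character $\prod_{p\in\Sigma'}(\cdot,\Delta(a'))_p$ is trivial on $J_S$ and on $V'$. Since $a'\equiv a\pmod8$, the signs of the corresponding prime discriminants are unchanged. So its value at $q$ is
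\[
\prod_{p\in\Sigma'}\leg{p^*}q=\leg{e(a')}q=\leg{e_j^+}{\mathfrak q}=-1.
\]
Thus $V'\subseteq J_S$. By \eqref{eq:cut} we get $\dim V'<\dim V$, a contradiction.
\end{proof}

\section{The density of soluble parameters}\label{sec:density}

This section is unconditional.

\subsection{Sums of two squares}
For $M\ge2$, let $\Lambda_M(k)=\prod_{p<M}(1-1/p)^{-1}$ if $k$ is positive with no prime factor below $M$, and $\Lambda_M(k)=0$ otherwise. Let $\vartheta(k)=\log k$ for positive primes $k$, and $\vartheta(k)=0$ otherwise. We use three known results.

The first is Leng's bound for the Gowers norms \cite[\S5]{Len}, which builds on \cite{LSS,TT}. For $Q=\exp((\log N)^{1/10})$ and any $K'>0$,
\begin{equation}\label{eq:leng}
\|\vartheta-\Lambda_Q\|_{U^9[N]}\ll_{K'}(\log N)^{-K'}.
\end{equation}
Here prime powers are negligible, and so is the correction for a possible Siegel zero, by \cite[\S2]{TT} and Siegel's theorem.

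The second is the generalized von Neumann inequality of Green and Tao, in the form given in \cite[\S2]{GW}. Let $N'$ be prime, let $\psi_1,\dots,\psi_{10}$ be pairwise independent linear forms on $(\Z/N'\Z)^2$, and let $|\phi_j|\le1$. Then the mean of $\prod\phi_j\circ\psi_j$ is at most $\min_j\|\phi_j\|_{U^9(\Z/N'\Z)}$ in absolute value.

The third is the fundamental lemma of the sieve \cite[Chapter 6]{FI}. We apply it to the points of a class modulo $W$ in a convex plane region of diameter $O(R)$. For each prime $11\le p<M$ we remove a proportion at most $8/p$ of the classes modulo $p$. The remainder for a modulus $d$ is $O(d^2R)$, so we may use the level $R^{1/5}$. For $M\le R^{1/5}$ the count is then the expected product times $1+O(e^{-\log R/(5\log M)})$, plus $O(R^{8/5})$.

\begin{proof}[Proof of Theorem~\ref{thm:density}(b)]
It suffices to treat squarefree $m$, and then sum the bound over square factors. Fix classes $\varpi_0,z_0$ modulo $W$ with $\varpi_0z_0^2$ admissible. Put
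\[
\cL=\log T,\quad M=\cL^{K+10},\quad Z=M^{c},\quad N=\lceil2Z^2\sqrt T\rceil,\quad Q=\exp((\log N)^{1/10}),
\]
where $c$ is a large absolute constant. Below, $\varpi=u+iv\equiv\varpi_0$ runs over $|u|,|v|\le\sqrt T$, and $z\equiv z_0$ runs over $|z|\le Z$. For $\phi\in\{\vartheta,\Lambda_Q,\Lambda_M\}$ let
\[
R_\phi(\varpi)=\sum_z\prod_{j=1}^4\phi\bigl(L_j(\varpi z^2)\bigr).
\]
All arguments lie in $[-N,N]$, where $\phi\ll\cL$. By Lemmas~\ref{lem:lift}, \ref{lem:admissible} and~\ref{lem:class}, it suffices to show that $R_\vartheta(\varpi)=0$ for only $O(T\cL^{-K})$ values of $\varpi$ with squarefree norm.

For such $\varpi$, the $z$ with $s>t>0$ fill a region containing a sector of angle $\pi/8$. Modulo $p\ge11$, the nonzero octic form $\Phi(\varpi z^2)$ vanishes on a proportion at most $8/p$ of the classes. For large $c$ the fundamental lemma gives $R_{\Lambda_M}(\varpi)\gg Z^2(\log M)^{-8}$. So it is enough to prove that
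\begin{equation}\label{eq:variance}
\sum_\varpi(R_\vartheta-R_{\Lambda_Q})^2+\sum_\varpi(R_{\Lambda_Q}-R_{\Lambda_M})^2\ll TZ^4\cL^8/M.
\end{equation}

Expand the squares as sums over pairs $(z,z')$. Discard the pairs for which one of $z^8,z'^8,(z\bar z')^8$ is real, and those for which $z$ or $z'$ is divisible by a rational prime $p\ge M$. There are $O(Z^4/M)$ such pairs, and their contribution is acceptable. For each remaining pair the ten linear forms
\[
u,\quad v,\quad L_j(\varpi z^2),\quad L_j(\varpi z'^2)\qquad(1\le j\le4)
\]
in $(u,v)$ are pairwise independent. Their $2\times2$ determinants have size $O(Z^4)$ and denominators dividing $42^2$.

Take a prime $2N<N'\le4N$. The forms stay pairwise independent modulo $N'$. The range and the class of $\varpi$ are encoded by bounded functions of $u$ and of $v$. After telescoping, each term of the first sum in \eqref{eq:variance} has a factor $\vartheta-\Lambda_Q$. By \eqref{eq:leng} and the von Neumann inequality, each pair contributes $O(N^2\cL^{7-K'})$. This is $O(T/M)$ for large $K'$.

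For the second sum let $Y,Y'\in\{M,Q\}$. The fundamental lemma gives
\[
\sum_\varpi\prod_{j}\Lambda_Y\bigl(L_j(\varpi z^2)\bigr)\Lambda_{Y'}\bigl(L_j(\varpi z'^2)\bigr)=\sigma_\infty\prod_{11\le p<Q}\sigma_p(Y,Y')+O(T/M).
\]
Here $\sigma_\infty\ll T$ is independent of $Y,Y'$. The factor $\sigma_p$ is the mean modulo $p$ of the product of $(1-1/p)^{-1}1_{p\nmid L}$ over the forms $L$ that are sifted at $p$. For $p<M$ it is independent of $Y,Y'$, and the product of these factors is $O((\log M)^8)$. For $p\ge M$ the forms are nonzero modulo $p$, so $\sigma_p=1+O(1/p)$. Moreover $\sigma_p=1+O(p^{-2})$ unless $p$ divides one of the determinants, which happens for $O(1)$ primes $p\ge M$. So the product over $p\ge M$ is $1+O(1/M)$. The four main terms cancel up to $O(T\cL/M)$, which proves \eqref{eq:variance}.
\end{proof}

\subsection{Primes}

\begin{proof}[Proof of Theorem~\ref{thm:density}(a)]
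The primes $p\equiv3\pmod8$ are obstructed, and those with $p\equiv5\pmod8$ are covered by part (b) with $K=2$. Fix a reduced class $\rho$ modulo $24$ with $\rho\equiv\varepsilon\pmod8$, where $\varepsilon=\pm1$. Write $\delta$ for natural density among the primes. We construct sets of soluble primes $p\equiv\rho\pmod{24}$ whose density is arbitrarily close to $1/8$.

\emph{Step 1: a family of fibres.} Fix $M\ge5$ and let $T\to\infty$. Consider the pairs $(s,t)$ such that
\begin{itemize}
\item $t+is=(3+4i)\varpi$, where $\varpi\in\Z[i]$ has prime norm $\ell\in[e^{\sqrt{\log T}},T]$;
\item $v_2(s)=2$, and $v_3(s)=1$ or $v_3(t)=1$ according as $\varepsilon\rho\equiv1$ or $-1\pmod3$;
\item $N=|st(s^2-t^2)|/12$ has no prime factor up to $M$.
\end{itemize}
Then $s,t$ are coprime, $C=25\ell$ and $\ell\equiv1\pmod{24}$. Let $S_d$ be the sum of $1/\ell$ over the pairs with $d\mid N$, and let $S=S_1$. The condition $5\nmid N$ is automatic. For $p\ge7$, the condition $p^k\mid N$ selects a proportion $4p^{1-k}/(p-\leg{-1}p)\le5/p^k$ of the invertible classes of $\varpi$. The Siegel--Walfisz theorem for $\Z[i]$ \cite{Mit} therefore gives $S\asymp_M\log\log T$ and
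\[
S_d\le5^{\omega(d)}S/d+O_M((\log T)^{-10})\qquad\text{for }d\le(\log T)^4.
\]
Also $S_d=0$ if $d$ has a prime factor up to $M$.

For larger squarefree $d$, the pairs lie in $4^{\omega(d)}$ lattices of index $d$. Each has $O(1+R^2/d)$ primitive points of length at most $R$ \cite[Lemma 1(vi)]{HB}. Hence $S_d\ll d^{1/10}(d^{-1}\log T+1/\ell_d)$, where $\ell_d$ is the least $\ell$ occurring in $S_d$. Since $N\ll\ell^2$, the divisor bound gives $\sum_dd^{1/5}/\ell_d^2\ll\sum_{(s,t)}\ell^{-3/2}\ll1$. Altogether,
\begin{equation}\label{eq:Sd}
\sum_{d\text{ squarefree}}S_d^2\le(1+O(1/M))S^2+O_M(1).
\end{equation}
For $p>(\log T)^2$ we have trivially $S_{p^2}\ll p^{-2}\log T$, as $p^2$ must divide one of the four nonzero linear factors. So the set $\mathcal F$ of pairs with $N$ squarefree has weight
\begin{equation}\label{eq:Sprime}
S':=\sum_{\mathcal F}1/\ell\ge(1-O(1/M))S-O_M(1).
\end{equation}

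\emph{Step 2: the primes given by one fibre.} Let $j=(s,t)\in\mathcal F$, and change the sign of $s$ if necessary so that $AB<0$. Modulo $\ell$, the ratio $-B/A$ is a square root of $-1$. It equals $r^2$ for some $r$, since $\ell\equiv1\pmod8$. The form
\[
q_j(u,v)=\varepsilon\bigl(A(\ell u+rv)^2+Bv^2\bigr)/\ell
\]
is integral of discriminant $96N$. It is primitive, because $3N$ is odd and squarefree and $A\ell$ is odd. Let $E_j$ be the set of primes $p\nmid6N$ that it represents. For $p\in E_j$, the integers $x=5(\ell u+rv)$ and $y=5v$ satisfy $Ax^2+By^2=\varepsilon pC$. So $p$ is soluble. Since $24\mid B$, we also have $p\equiv\varepsilon A\equiv\rho\pmod{24}$.

By class field theory, $E_j$ is defined by a Frobenius condition in $\Gal(\Omega_j/\Q)$, where $\Omega_j$ is the narrow ring class field of discriminant $96N$. The class number formula, with $L(1,\chi)\ll\log(96N)$ and regulator $\gg\log(96N)$, gives $[\Omega_j:\Q]\ll\sqrt N\ll\ell$. Thus $\delta(E_j)\gg1/\ell_j$.

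\emph{Step 3: two fibres.} The field $\Omega_j$ is abelian over $K_j=\Q(\sqrt{6N_j})$, and its automorphisms that move $K_j$ are involutions. Suppose that $N_j\ne N_k$, so that $K_j\ne K_k$. An element of $\Gal(\overline\Q/\Q)$ fixing $K_jK_k$ is a product of two elements that fix $K_k$ and move $K_j$. These commute on $\Omega_k$ and are involutions on $\Omega_j$. Hence $\Gal(\Omega_j\cap\Omega_k/\Q)$ is killed by $2$. Only primes dividing $6\gcd(N_j,N_k)$ ramify in this field, so its degree is at most $8\cdot2^{\omega(\gcd(N_j,N_k))}$. By Chebotarev's theorem,
\begin{equation}\label{eq:corr}
\delta(E_j\cap E_k)\le8\cdot2^{\omega(\gcd(N_j,N_k))}\delta(E_j)\delta(E_k).
\end{equation}

Pairs $j,k$ with $N_j=N_k$ give primitive points on the smooth quartic surface $st(s^2-t^2)=s't'(s'^2-t'^2)$. By Heath-Brown \cite[Theorem 10]{HB}, it has $O_\epsilon(R^{16/9+\epsilon})$ rational points of height at most $R$ outside its finitely many lines. For given $j$, each line accounts for $O(1)$ values of $k$, since the curve $s't'(s'^2-t'^2)=12N_j$ contains no line. Therefore
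\begin{equation}\label{eq:diag}
\sum_{N_j=N_k}\frac{\delta(E_j\cap E_k)}{\ell_j\ell_k\,\delta(E_j)\delta(E_k)}\ll\sum_{N_j=N_k}\frac1{\max(\ell_j,\ell_k)}\ll S+1.
\end{equation}

\emph{Step 4: the second moment.} Apply the Cauchy--Schwarz inequality to the function $\sum_{j\in\mathcal F}1_{E_j}/(\ell_j\delta(E_j))$ on the primes. Its mean is $S'$. By \eqref{eq:corr} and \eqref{eq:diag},
\[
\delta\Bigl(\bigcup_{j\in\mathcal F}E_j\Bigr)\ge\frac{S'^2}{8\sum_{d\text{ squarefree}}S_d^2+O(S+1)}.
\]
By \eqref{eq:Sd} and \eqref{eq:Sprime}, this is at least $1/8-O(1/M)$ for large $T$. Letting $M\to\infty$ completes the proof.
\end{proof}

\end{document}
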